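\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ln}{Ln}

\title{On unique solvability of the $\overline\partial$-reconstruction equation for complex conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakshtanov and Vainberg reduced the inverse Dirac scattering problem with exceptional points to a Fredholm equation, and proved that it is uniquely solvable near a given point for generic potentials. We give a short self-contained proof of their theorem. Analytic continuation in a coupling constant is replaced by Liouville's theorem, and this yields unique solvability at every point and for every potential in their class.
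\end{abstract}

\section{Introduction}

Let $\mathcal O\subset\C$ be a bounded domain with smooth boundary. In impedance tomography one looks for the coefficient $\gamma$ of the equation ${\rm div}(\gamma\nabla U)=0$ in $\mathcal O$, knowing the Cauchy data of its solutions. For alternating currents $\gamma$ is complex. If $\gamma$ has one derivative and a logarithm, then $\Phi=\gamma^{1/2}(\partial U,\dbar U)^t$ solves the Dirac system
\begin{equation}\label{dirac}
\diag(\dbar,\partial)\,\Phi=q\Phi,\qquad q=\begin{pmatrix}0&q_{12}\\ q_{21}&0\end{pmatrix},
\end{equation}
with $q_{12}=-\frac12\partial\log\gamma$ and $q_{21}=-\frac12\dbar\log\gamma$, see \cite{bu}, \cite{fr}. So the task is to recover $q$ from scattering data.

For real $\gamma$, the $\dbar$-method was used by Nachman \cite{nachman} (two derivatives), and by Brown and Uhlmann \cite{bu} and Knudsen and Tamasan \cite{knud} (about one derivative). The last two papers rely on the scattering theory of \cite{bc}, \cite{sung}. Francini \cite{fr} allowed a small imaginary part. For general complex $\gamma$, the scattering solutions may fail to exist at certain exceptional values of the spectral parameter $k$. Lakshtanov and Vainberg \cite{lv}, building on \cite{lnv} and \cite[section 8]{nov}, enclosed these values in a disk and derived a Fredholm equation with an additional integral over the boundary of the disk. Their main theorem gives its unique solvability, locally in $z$, for generic potentials. The sequels \cite{lv2}, \cite{lv3} rest on the same proof. Uniqueness theorems for complex coefficients have been obtained by other methods (e.g., \cite{bukh}, \cite{ltv}, \cite{feiz}), but they do not concern the solvability of this equation.

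The proof in \cite{lv} quotes the $\dbar$-equation from \cite{sung}, the estimates of the scattering solutions from \cite{bu}, and a compactness lemma going back to \cite{nachman}. It then multiplies the potential by a parameter, estimates the derivative of the scattering data in this parameter, and invokes the analytic Fredholm theorem and continuous dependence on the potential.

Here the potential stays fixed, and only textbook facts are quoted. One formula for the differential of the Green function in $k$ gives both the $\dbar$-equation and the jump on the circle (section 3). The estimates are proved directly (section 4). The main new step is in section 5. A solution of the homogeneous equation, multiplied by the adjoint scattering solution, is an exact form in $k$. Its integral from $k$ to infinity solves the homogeneous adjoint Lippmann--Schwinger equation, and therefore vanishes when $k$ is not exceptional. We know of no earlier proof of unique solvability for all potentials and all $z$.

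Several ingredients are borrowed. The idea of freezing the Green function inside the disk is from \cite{lnv}, \cite{lv}, and the jump is written as a path integral in \cite{lv3}. Differentiating the Green function is the classical way to a $\dbar$-equation \cite{bc}, \cite{sung}. The use of the Hausdorff--Young inequality follows \cite{bu}, \cite{lv}, and Lemma \ref{lT} follows the plan of \cite[Lemma 4.3]{lv}. The closed form attached to a pair of adjoint solutions is classical \cite{vekua}; it is used in the spectral variable in \cite{gn}. Integration of such a form in a direction of exponential decay, in the space variable, defines the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov, see \cite[section 5.2]{gs}.

\section{Main results}

Fix $p>4$ and $0<\varepsilon<2$. Let $S_{\varepsilon,p}$ consist of the functions in $L^p(\C)$ that are supported in $\mathcal O$ and whose Fourier transforms are in $L^{2-\varepsilon}$. Let $Q$ be the off-diagonal matrix with entries $Q_{12}=q_{12}$ and $Q_{21}=\overline{q_{21}}$; we assume throughout that they lie in $S_{\varepsilon,p}$. Conjugation of the second row turns a solution $\Phi$ of (\ref{dirac}) into a solution of $\dbar\psi=Q\overline\psi$. The {\it scattering solution} is the $2\times2$ matrix defined by
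\begin{equation}\label{LS}
\psi(z,k)=e^{i\bar kz/2}I+\int_\C G(z-u,k)Q(u)\overline{\psi(u,k)}\,d\sigma_u,\qquad G(z,k)=\frac{e^{i\bar kz/2}}{\pi z},
\end{equation}
where $d\sigma$ is the area element. The set $\mathcal E$ of {\it exceptional points} consists of those $k$ for which the homogeneous equation has a nonzero continuous solution. (In \cite{lv} one asks for $e^{-i\bar kz/2}\psi\in L^b$ with $b>2p/(p-2)$, which is equivalent by H\"older's inequality.) The {\it scattering data} are
\begin{equation}\label{h}
h(\varsigma,k)=\frac1{(2\pi)^2}\int_\C e^{-i\bar\varsigma u/2}Q(u)\overline{\psi(u,k)}\,d\sigma_u,\qquad \varsigma\in\C,\quad k\notin\mathcal E.
\end{equation}

The set $\mathcal E$ is bounded (Lemma \ref{lest}). Take any disk $D=\{|k|<A\}$ containing $\mathcal E$, and any $k_0\in D\setminus\mathcal E$. The circle $\partial D$ is oriented counterclockwise, and $\phi^-,\phi^+$ are the limits of a function $\phi$ on $\partial D$ from inside and from outside. Let $\mathcal H^s$ be the space of matrix functions in $L^s(\C)$ whose restrictions to $D$ extend continuously to $\overline D$, with the norm $\|\phi\|_{L^s}+\sup_D|\phi|$. Write $M^d$ and $M^o$ for the diagonal and off-diagonal parts of a matrix $M$. Define the real-linear operator
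\begin{equation}\label{T}
T_z\phi(k)=2i\int_{\C\setminus D}e^{i\Re(\bar\varsigma z)}\,\overline{\phi(\varsigma)}\,h^o(\varsigma,\varsigma)\frac{d\sigma_\varsigma}{\varsigma-k}
+\frac1{2\pi i}\int_{\partial D}\frac{J_z\phi(\varsigma)}{\varsigma-k}\,d\varsigma,
\end{equation}
where, for $k\in\partial D$,
\begin{align*}
J_z\phi(k)={}&\int_{\partial D}e^{i(k\bar z+\bar\varsigma z)/2}\,\overline{\phi^-(\varsigma)}\,W(k,\varsigma)h^o(\varsigma,k)\,d\bar\varsigma\\
&+\int_{\partial D}e^{i(k-\varsigma)\bar z/2}\,\phi^-(\varsigma)\,\overline{W(k,\varsigma)h^d(\varsigma,k)}\,d\varsigma,
\end{align*}
and, with the principal branch of the logarithm,
\[
W(k,\varsigma)=\Ln\frac{\bar\varsigma-\bar k}{\bar\varsigma-\bar k_0}=\Ln(1-\bar k/\bar\varsigma)-\Ln(1-\bar k_0/\bar\varsigma).
\]

\begin{theorem}\label{main}
Let $Q_{12},Q_{21}\in S_{\varepsilon,p}$ and $s>\max(\frac{2p}{p-4},\frac4\varepsilon-2)$.
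\begin{itemize}
\item For every $z\in\C$ the operator $T_z$ is compact in $\mathcal H^s$, and $z\mapsto T_z$ is continuous in norm.
\item For every $z\in\C$ we have $T_zI\in\mathcal H^s$, and the equation
\begin{equation}\label{eq}
(I+T_z)w_z=-T_zI
\end{equation}
has exactly one solution $w_z\in\mathcal H^s$.
\item Put $v=I+w_z(k)$. For every $k$, the matrix $\psi=e^{i\bar kz/2}\,\overline{v^d}+e^{-ik\bar z/2}\,v^o$ satisfies $\dbar\psi=Q\overline\psi$ in the whole $z$-plane. On $\partial D$ either limit $w_z^\pm$ may be used.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.} 1) This contains Theorem 2.1 of \cite{lv}, where the second item is stated for $z$ near a given point and for an open dense set of potentials.

2) One constant has been corrected. The area integral in (\ref{T}) is printed in \cite{lv} with $1/\pi$ in place of $2i$, because the $\dbar$-equation is quoted there without the factor $2\pi i$ which the normalization (\ref{h}) requires, see (\ref{RHphi}). The factor is visible in the Born approximation, where
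\[
v_{21}=\int_\C\frac{e^{i\Re(\bar k(z-u))}Q_{21}(u)}{\pi(z-u)}\,d\sigma_u,\qquad
\frac{\partial v_{21}}{\partial\bar k}=2\pi i\,e^{i\Re(\bar kz)}h_{21}(k,k).
\]
Our matrix $v$ is the one constructed in \cite{lv}.

3) Outside $D$, the matrix $\psi$ of the theorem turns out to be the scattering solution, which is invertible for large $|k|$ by Lemma \ref{lest}. Thus $Q=(\dbar\psi)\overline\psi^{\,-1}$ is recovered in all of $\mathcal O$. For the separate problem of finding $h$ from boundary measurements, see \cite[section 6]{lv}.

\section{Derivation of the equations in the spectral variable}

We work with system (\ref{dirac}), since it is complex-linear. Write $[a]=\diag(a,\bar a)$, and put
\[
E_k(z)=[e^{i\bar kz/2}],\qquad \mathcal G_k(z)=[G(z,k)],\qquad \langle f,g\rangle=\int_\C f\,q\,g\,d\sigma,
\]
\[
K_kg(z)=\langle\mathcal G_k(z-\cdot),g\rangle,\qquad K_k^*f(u)=\langle f,\mathcal G_k(\cdot-u)\rangle .
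\]
Here $g$ is a column or a matrix, and $f$ is a row or a matrix. By Fubini's theorem, $\langle K_k^*f,g\rangle=\langle f,K_kg\rangle$ if $fq\in L^1$ and $g$ is continuous.

Since $p>2$, the map $z\mapsto q(\cdot)/(z-\cdot)$ is continuous from $\C$ to $L^1$ and vanishes at infinity. By the Arzel\`a--Ascoli theorem, $K_k$ and $K_k^*$ are compact in $C(B)$ for any closed disk $B\supset\mathcal O$, and $K_0$ is compact in the space $C_b$ of bounded continuous functions on $\C$. So for $k\notin\mathcal E$ the operator $I-K_k$ is invertible in each $C(B)$, and hence in $C(\C)$. Moreover,
\begin{equation}\label{adj0}
k\notin\mathcal E,\quad fq\in L^1,\quad f=K_k^*f\qquad\Longrightarrow\qquad f=0.
\end{equation}
Indeed, $\langle f,(I-K_k)g\rangle=0$ for all continuous $g$, so $fq=0$ and $f=K_k^*f=0$. Thus $I-K_k^*$ is invertible too. We set
\[
\Phi_k=(I-K_k)^{-1}E_k,\qquad \Phi_k^*=(I-K_k^*)^{-1}E_k^{-1},\qquad H(\varsigma,k)=\langle E_\varsigma^{-1},\Phi_k\rangle .
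\]
The matrices $\Phi_k$ and $H$ are $\psi(\cdot,k)$ and $(2\pi)^2h$ with the second row conjugated. The rows of $\Phi_k^*$ solve the adjoint system
\begin{equation}\label{adj}
(\dbar f_1,\partial f_2)=-fq.
\end{equation}

From now on, the exterior differential $d$ acts in the spectral variable. Everything in this section follows from the identity
\begin{equation}\label{dG}
d\,\mathcal G_k(z-u)=E_k(z)\,\omega\,E_k(u)^{-1},\qquad \omega=\frac i{2\pi}\diag(d\bar k,-dk).
\end{equation}
It shows that $K_k$ and $K_k^*$ are smooth in $k$ as operators in $C(B)$. Hence $\mathcal E$ is closed, and $\Phi_k,\Phi_k^*,H$ are smooth in $k\notin\mathcal E$. The rule for differentiating an inverse gives, for $f$ and $g$ depending on $k$,
\begin{align}
d\big((I-K_k)^{-1}g\big)&=(I-K_k)^{-1}dg+\Phi_k\,\omega\,\langle\Phi_k^*,g\rangle,\label{d1}\\
d\big((I-K_k^*)^{-1}f\big)&=(I-K_k^*)^{-1}df+\langle f,\Phi_k\rangle\,\omega\,\Phi_k^*.\label{d2}
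\end{align}
Take $g=E_k$ and $f=E_k^{-1}$. Since $dE_k\wedge\omega=\omega\wedge dE_k^{-1}=0$ and $\langle\Phi_k^*,E_k\rangle=H(k,k)$, we obtain the two $\dbar$-equations
\begin{equation}\label{dbar}
\big(d\Phi_k-\Phi_k\,\omega H(k,k)\big)\wedge\omega=0,\qquad
\omega\wedge\big(d\Phi_k^*-H(k,k)\,\omega\,\Phi_k^*\big)=0.
\end{equation}

Call a function of $k$ {\it piecewise continuous} if it is continuous up to $\partial D$ on each side of $\partial D$. Consider the following problem for a piecewise continuous row $F=(F_1,F_2)$, with derivatives in the sense of distributions:
\begin{align}
dF\wedge\omega&=0, && |k|<A,\label{Ra}\\
\big(dF-F\omega H(k,k)\big)\wedge\omega&=0, && |k|>A,\label{Rb}\\
F^+(k)-F^-(k)&=\int_{k_0}^kF(\varsigma)\,\omega\,H(\varsigma,k), && |k|=A.\label{Rc}
\end{align}
The integral is in $\varsigma$, along a path in $D$. Condition (\ref{Ra}) says that $F_1$ is antiholomorphic and $F_2$ is holomorphic. The same holds for the two rows of $H(\cdot,k)$, so the choice of the path is immaterial. Note that $z$ does not enter this problem.

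\begin{lemma}\label{lex}
Let $\Phi_k^0=(I-K_{k_0})^{-1}E_k$. For each $z$, the rows of the matrix equal to $\Phi_k^0(z)$ in $D$ and to $\Phi_k(z)$ outside $D$ satisfy (\ref{Ra})--(\ref{Rc}).
\end{lemma}
\noindent{\bf Proof.} Equation (\ref{Ra}) follows from $dE_k\wedge\omega=0$, and (\ref{Rb}) is contained in (\ref{dbar}). Integration of (\ref{dG}) from $k_0$ to $k\in\partial D$ gives
\[
(I-K_{k_0})\Phi_k=E_k+(K_k-K_{k_0})\Phi_k=E_k+\int_{k_0}^kE_\varsigma\,\omega\,H(\varsigma,k).
\]
Apply $(I-K_{k_0})^{-1}$ to get (\ref{Rc}). \qed

\begin{lemma}\label{lsub}
Fix $z$. Under the substitution $F=(\overline{\phi_1},\phi_2)E_k(z)$, problem (\ref{Ra})--(\ref{Rc}) is equivalent to
\begin{equation}\label{RHphi}
\frac{\partial\phi}{\partial\bar k}=
\begin{cases}0,&|k|<A,\\ 2\pi i\,e^{i\Re(\bar kz)}\,\overline\phi\,h^o(k,k),&|k|>A,\end{cases}
\qquad \phi^+-\phi^-=J_z\phi .
\end{equation}
\end{lemma}
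\noindent{\bf Proof.} In components, (\ref{Rb}) reads $\partial_kF_1=-2\pi iF_2\overline{h_{21}}$ and $\partial_{\bar k}F_2=2\pi iF_1h_{12}$. This gives the differential equation. The substitution turns the row $J_z\phi$ into the row with entries
\[
\frac1{(2\pi)^2}\int_{\partial D}\Big(F_1^-(\varsigma)H_{1j}(\varsigma,k)\,W\,d\bar\varsigma+F_2^-(\varsigma)H_{2j}(\varsigma,k)\,\overline W\,d\varsigma\Big),\qquad j=1,2.
\]
If $g$ is holomorphic in $D$ and continuous in $\overline D$, then
\[
\int_{\partial D}g(\varsigma)\overline{W(k,\varsigma)}\,d\varsigma=-2\pi i\int_{k_0}^kg(\varsigma)\,d\varsigma,\qquad k\in\overline D.
\]
Indeed, both sides are continuous in $\overline D$, vanish at $k_0$, and have the same derivative in $D$ by Cauchy's formula. Taking $g=\overline{F_1H_{1j}}$ and $g=F_2H_{2j}$, we see that the row above is the right side of (\ref{Rc}). \qed

\section{Estimates of the scattering data and of the operator $T_z$}

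Define $r$ by $1/r=1/2+1/s$. The assumption on $s$ gives
\[
\max\Big(\frac p{p-2},\,2-\varepsilon\Big)<r<2,\qquad 2r<s.
\]

\begin{lemma}\label{lest}
The set $\mathcal E$ is bounded, and the following statements hold in the region $|k|\ge A$.

1) The matrix $m(z,k)=E_k(z)^{-1}\Phi_k(z)$ is bounded and tends to $I$ as $k\to\infty$, uniformly in $z$. Also, $|\Phi_k^*(u)|\le C|e^{-i\bar ku/2}|$ for all $u\in\C$.

2) The norm of $m(z,\cdot)-I$ in $L^{2r}$ is bounded uniformly in $z$.

3) The function $h^o(k,k)$ tends to zero at infinity and belongs to $L^r$.
\end{lemma}
\noindent{\bf Proof.} 1) Put $q_k=E_k^{-1}qE_k=q\,[e^{i\Re(\bar kz)}]$. Then $m=I+L_km$, where
\[
L_kg(z)=\int_\C\mathcal G_0(z-u)q_k(u)g(u)\,d\sigma_u .
\]
In the space $C_b$ we have $L_k=K_0M_k$, where $M_k$, the multiplication by $[e^{i\Re(\bar kz)}]$, is an isometry. For fixed $g$, the functions $L_kg$ stay in a compact set and tend to zero pointwise as $k\to\infty$ by the Riemann--Lebesgue lemma. So they tend to zero in norm. Strong convergence of a bounded family of operators is uniform on compact sets, and therefore
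\[
\|L_k^2\|\le\|L_kK_0\|\to0 .
\]
Thus $(I-L_k)^{-1}=(I+L_k)(I-L_k^2)^{-1}$ exists and is uniformly bounded for large $|k|$. In particular, $\mathcal E$ is bounded. By the Fredholm alternative and continuity in $k$, the inverse is uniformly bounded for all $|k|\ge A$. The claims on $m$ follow from $m-I=(I-L_k)^{-1}L_kI$. The transpose of $\Phi_k^*$ solves the equation for $\Phi_k$ with $(q,k)$ replaced by $(-q^t,-k)$. In view of (\ref{adj0}), the same argument gives the bound on $\Phi_k^*$.

2) Let $b=2r$, and let $b'$ be the conjugate exponent. Since $1/b+1/p<1/2$, the norm of $q(\cdot)/(z-\cdot)$ in $L^{b'}$ is bounded uniformly in $z$. This has two consequences. By H\"older's inequality, $\|L_kg\|_{C_b}\le C\|g\|_{L^b(\mathcal O)}$. By the Hausdorff--Young inequality, the matrices
\[
a(z,k)=L_kI(z),\qquad a^*(z,k)=\int_\C q_k(u)\mathcal G_0(u-z)\,d\sigma_u
\]
are bounded in $L^b_k$ uniformly in $z$. Since $m-I=a+(I-L_k)^{-1}L_ka$, we get
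\[
|m(z,k)-I|\le|a(z,k)|+C\|a(\cdot,k)\|_{L^b(\mathcal O)}.
\]
The last term belongs to $L^b_k$ by Fubini's theorem.

3) The matrix $H(k,k)=\int q_km\,d\sigma$ tends to zero by 1) and the Riemann--Lebesgue lemma. Insert $m=I+L_km$ in this integral. Since $a^*q_k$ is diagonal,
\[
H^o(k,k)=\int_\C q_k\,d\sigma+\int_\C a^*q_k\,(m-I)^o\,d\sigma .
\]
The first term is in $L^{2-\varepsilon}\cap L^\infty\subset L^r$ by assumption. By the inequalities of Minkowski and H\"older, the $L^r$ norm of the second term is at most
\[
C\|q\|_{L^1}\,\sup_z\|a^*(z,\cdot)\|_{L^{2r}}\,\sup_z\|m(z,\cdot)-I\|_{L^{2r}}<\infty .
\]
\qed

\begin{lemma}\label{lT}
The operator $T_z$ is compact in $\mathcal H^s$ and norm continuous in $z$. If $\phi$ is constant or belongs to $\mathcal H^s$, then $T_z\phi$ belongs to $\mathcal H^s$, is piecewise continuous, and tends to zero at infinity.
\end{lemma}
\noindent{\bf Proof.} Let $C_0$ be the space of continuous functions vanishing at infinity. The operator $Pf(k)=\int f(\varsigma)(\varsigma-k)^{-1}d\sigma_\varsigma$ is bounded from $L^r$ to $L^s$ by the Hardy--Littlewood--Sobolev inequality. It also maps bounded subsets of $L^r\cap L^s$ to bounded equicontinuous subsets of $C_0$, because $1/k\in L^{r'}+L^{s'}$.

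The first term of (\ref{T}) is $P(\overline\phi\,t_z)$, where $t_z(\varsigma)=2ie^{i\Re(\bar\varsigma z)}h^o(\varsigma,\varsigma)$ outside $D$ and $t_z=0$ in $D$. By Lemma \ref{lest}, $t_z\in L^r\cap L^\infty$, which takes care of constant $\phi$. For $\phi\in L^s$, H\"older's inequality gives
\[
\|P(\overline\phi\,t_z)\|_{L^s\cap C_0}\le C\|t_z\|_{L^2\cap L^\infty}\|\phi\|_{L^s}.
\]
The part of $t_z$ in $|\varsigma|>R$ tends to zero in $L^2\cap L^\infty$ as $R\to\infty$, uniformly in $z$. So it suffices to prove continuity and compactness with $t_z$ cut off to $|\varsigma|\le R$. Continuity in $z$ is then clear from the last estimate. The image of the unit ball is equicontinuous and is dominated by $C/(1+|k|)\in L^s$, so it is precompact in $L^s\cap C_0\subset\mathcal H^s$.

The kernels in $J_z$ are $W$ and $\overline W$ multiplied by smooth functions of $(z,k,\varsigma)$. For $k,k'\in\partial D$ and $\delta=|k-k'|$, we have
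\[
\int_{\partial D}|W(k,\varsigma)-W(k',\varsigma)|\,|d\varsigma|\le C\delta^{1/2}.
\]
To see this, integrate the two logarithms separately where $|\varsigma-k|<2\delta$, and bound their difference by $C\delta/|\varsigma-k|$ elsewhere. So the map $\phi^-\mapsto J_z\phi$ is bounded from $C(\partial D)$ to the H\"older space $C^{1/2}(\partial D)$ and is norm continuous in $z$. It is therefore compact as a map to $C^{1/3}(\partial D)$. By the Plemelj--Privalov theorem, the Cauchy integral of $g\in C^{1/3}(\partial D)$ is piecewise continuous and bounded by $C\|g\|_{C^{1/3}}/(1+|k|)$. This proves all the claims for the second term of (\ref{T}). \qed

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{lun}
Let $F$ satisfy (\ref{Ra})--(\ref{Rc}), and suppose that, for some $z\in\C$, $|F(k)|=o(|e^{i\bar kz/2}|)$ as $k\to\infty$. Then $F=0$.
\end{lemma}
\noindent{\bf Proof.} For $|k|\ge A$, consider the row-valued 1-form
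\[
\eta=F(k)\,\omega\,\Phi_k^*(u),
\]
where $u\in\C$ is a parameter and $F=F^+$ on $\partial D$.

{\it Step 1: $\eta$ is exact.} The form is continuous. By (\ref{Rb}) and (\ref{dbar}), for $|k|>A$,
\[
d\eta=dF\wedge\omega\,\Phi_k^*-F\omega\wedge d\Phi_k^*=F\omega H\wedge\omega\,\Phi_k^*-F\omega\wedge H\omega\,\Phi_k^*=0 .
\]
So it is enough to find a primitive along $\partial D$. Put
\[
n_k(u)=\int_{k_0}^kF(\varsigma)\,\omega\,E_\varsigma(u)^{-1}\quad(k\in\overline D),\qquad N_k=(I-K_k^*)^{-1}n_k\quad(k\in\partial D).
\]
The integral is taken in $D$ and is independent of the path by (\ref{Ra}). The right side of (\ref{Rc}) equals $\langle n_k,\Phi_k\rangle$. Hence (\ref{d2}) gives, along $\partial D$,
\[
dN_k=\big(F^-(k)+\langle n_k,\Phi_k\rangle\big)\,\omega\,\Phi_k^*=\eta .
\]
Thus $N_k$ extends to a primitive of $\eta$ in $|k|\ge A$.

As a function of $u$, each $N_k$ is a continuous solution of (\ref{adj}). For $k\in\partial D$ this follows from $N_k=n_k+K_k^*N_k$, since the first entry of $n_k$ is holomorphic in $u$ and the second is antiholomorphic. For other $k$ we add an integral of $\eta$, which is a superposition of rows of $\Phi^*$.

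{\it Step 2: $N_k$ does not depend on $k$.} For $u\ne z$, write $i(u-z)=2\delta\theta$ with $\delta>0$ and $|\theta|=1$. By Lemma \ref{lest}, at a point $\varsigma$ with $|\varsigma|\ge A$ we have
\[
|\eta|\le\alpha(\varsigma)\,e^{-\delta\Re(\bar\varsigma\theta)}\,|d\varsigma|,
\]
where $\alpha$ is independent of $u$, bounded on $\C$, and tends to zero at infinity. So $\eta$ decays exponentially in the sector $|\arg(\varsigma/\theta)|\le\pi/4$, and $N_\varsigma(u)$ has a limit $N_\infty(u)$ as $\varsigma\to\infty$ in this sector. For all $u$ near a given point, the limit can be taken along one ray and is uniform. Hence $N_\infty$ is a continuous solution of (\ref{adj}) in $\C\setminus\{z\}$.

Fix $k$ with $|k|>A$, and let $f=N_\infty-N_k$. Then $f(u)$ is the integral of $\eta$ over the ray $k+t\theta$, $t\ge0$. If the ray crosses $D$, we replace the chord by the shorter arc. This arc projects onto the chord, so $\Re((\bar\varsigma-\bar k)\theta)\ge|k|-A$ on it. Therefore
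\[
|f(u)E_k(u)|\le C\int_0^\infty\alpha(k+t\theta)e^{-\delta t}\,dt+Ce^{-\delta(|k|-A)},\qquad\delta=\frac{|u-z|}2,
\]
with $C$ independent of $u$. The right side tends to zero as $u\to\infty$. Since $\alpha$ vanishes at infinity, the right side is also $o(1/|u-z|)$ as $u\to z$.

The last bound gives $fq\in L^1$. It also shows that $f$ solves (\ref{adj}) across $z$: cutting off a test function at distance $\rho$ from $z$ produces the extra term $O\big(\rho^{-1}\int_{|u-z|<2\rho}|f|\,d\sigma\big)=o(1)$. Consequently, the first entry of $(f-K_k^*f)E_k$ is holomorphic in $\C$ and the second is antiholomorphic. Both vanish at infinity, so $f=K_k^*f$ by Liouville's theorem. As $k\notin\mathcal E$, (\ref{adj0}) gives $f=0$. By continuity, $N_k=N$ is the same function for all $|k|\ge A$.

{\it Step 3: $F=0$.} We now have $\eta=dN=0$. Applying $I-K_k^*$, we get $F\omega E_k^{-1}=0$, so $F=0$ outside $D$. Next,
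\[
n_k=N-K_k^*N,\qquad k\in\partial D.
\]
On both sides the first entry is antiholomorphic in $k\in D$, the second is holomorphic, and both are continuous in $\overline D$. So the equality holds in $D$. At $k=k_0$ it reads $N=K_{k_0}^*N$, and $N=0$ by (\ref{adj0}). Hence $n_k=0$ in $D$, and $F\omega E_k^{-1}=dn_k=0$ there as well. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Lemma \ref{lT} gives the first item and the inclusion $T_zI\in\mathcal H^s$.

Let $\phi$ be piecewise continuous and differ from a constant by an element of $\mathcal H^s$. The derivative $\partial_{\bar k}T_z\phi$ equals $0$ in $D$ and $-2\pi ie^{i\Re(\bar kz)}\overline\phi\,h^o(k,k)$ outside $\overline D$. By the Sokhotski--Plemelj formula, $(T_z\phi)^+-(T_z\phi)^-=-J_z\phi$. A function that is holomorphic off $\partial D$ and continuous across it is entire. Therefore
\begin{equation}\label{equiv}
\phi\ \text{ satisfies (\ref{RHphi})}\quad\Longleftrightarrow\quad\phi+T_z\phi\ \text{ is entire}.
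\end{equation}

{\it Existence.} Let $v$ correspond, row by row, to the matrix of Lemma \ref{lex} under the substitution of Lemma \ref{lsub}. Then $v$ satisfies (\ref{RHphi}). Outside $D$, $v$ is the matrix $E_kmE_k^{-1}$ with its first column conjugated, so the entries of $v-I$ and $m-I$ have equal moduli. By Lemma \ref{lest}, $w_z=v-I$ lies in $L^{2r}\cap L^\infty\subset L^s$, and thus in $\mathcal H^s$. By (\ref{equiv}), $w_z+T_zv$ is entire. It belongs to $L^s$, so it vanishes. This is (\ref{eq}).

{\it Uniqueness.} Let $\phi\in\mathcal H^s$ and $\phi=-T_z\phi$. By Lemma \ref{lT}, $\phi$ is piecewise continuous and tends to zero at infinity. By (\ref{equiv}) and Lemma \ref{lsub}, each row of $\phi$ yields a row $F$ to which Lemma \ref{lun} applies. Hence $\phi=0$.

So the matrix $v$ in the third item is the one just constructed. The matrix $\psi$ defined there, with its second row conjugated, equals $\Phi_k^0(z)$ for $k$ in $D$ and $\Phi_k(z)$ for $k$ outside $D$. Both solve (\ref{dirac}), because $\diag(\dbar,\partial)$ annihilates $E_k$ and has $\mathcal G_{k_0}$ and $\mathcal G_k$ as fundamental solutions. Thus $\dbar\psi=Q\overline\psi$. \qed

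\end{document}
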